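# A short proof that parabolic invariant manifolds inherit spatial decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Martín and Scarcella construct analytic stable manifolds of degenerate fixed points in Banach spaces, and show that on a lattice these manifolds inherit the decay of the map. We give a short, self-contained proof. The parameterization is the limit of $F^{-n}\circ K^{\le}\circ R^n$, and a single one-step inequality controls both its size and its decay. The same inequality solves the cohomological equations. We also weaken the hypotheses on the constants and treat unequal degrees. The printed decay theorem needs three corrections, each of which we show to be necessary.

## 1. Previous work and what is new

Stable manifolds of fixed points tangent to the identity were constructed by McGehee [Mc] and, in higher dimension, by Baldomá and Fontich [BF]. Baldomá, Fontich and Martín [BFM1, BFM2, BFM3] obtained them in finite dimension by solving $F\circ K=K\circ R$. Fontich, de la Llave and Martín [FLM] developed the theory of lattice maps with decay and treated the hyperbolic case.

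For degenerate fixed points on lattices, the only result and proof I know are those of Baldomá, Martín and Scarcella [BMS]. Their Theorem 2.10 gives decay of the exact solution, and Theorem 2.11 gives decay of approximate solutions. These rest on Banach space versions, Theorems 2.7 and 2.8, whose proofs are omitted there.

The proof in [BMS] inverts the linearized equation by a series of operator products along orbits. It estimates $R^n$, $DR^n$ and these products, differentiates the series, and bounds the resulting double sums. It then proves a Lipschitz estimate for the nonlinear remainder in a $C^1$ decay norm. Several estimates are imported from [BFM1, BFM2, BFM3].

Here we need no inverse of the linearized operator, no asymptotics of orbits, no contraction in the decay norm and no spaces of multilinear maps with decay. Sections 3 and 4 prove the main theorem, including the underlying existence theorem. Section 5 constructs the approximate solutions. We use only standard calculus and complex analysis in Banach spaces.

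The proof also gives two new results:

* decay of the exact solution when the degrees satisfy $M<N$;
* decay of approximate solutions under a condition that can be satisfied when $M=N$. The condition in [BMS] cannot be (Section 2.3).

Limits of the form $F^{-n}\circ K\circ R^n$ are classical [St, Ne]; see [BeF] for Sternberg theorems on lattices. Preserving a strong bound while converging in a weak norm is also classical [La]. The role of the condition $A_p>b_p$, and the integral formula and induction in Section 5, come from [BFM2]. The cone argument for the stable set follows [Mc, BF].

## 2. Statements

### 2.1 Setting

Let $E_1,E_2$ be real Banach spaces. Products carry the maximum norm, and complexifications carry the norm $\max(|\mathrm{Re}\,x|,|\mathrm{Im}\,x|)$. Real operators keep their norms under complexification. This norm is equivalent to a complex norm, so Cauchy's estimates hold up to constants.

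Let $2\le M\le N$, write $z=(x,y)$, and let
$$F(z)=\big(x+p(z)+O(|z|^{N+1}),\ \ y+q(z)+O(|z|^{M+1})\big)$$
be real analytic near $0$, with $p,q$ homogeneous polynomials of degrees $N,M$. Put
$$p_0(x)=p(x,0),\qquad P(x)=D_xp(x,0),\qquad Q(x)=D_yq(x,0).$$

Let $V\subset E_1$ be open, with $0\in\partial V$ and $\mu V\subset V$ for $0<\mu\le1$. Put $V_\rho=V\cap\{|x|<\rho\}$ and
$$\Omega(\rho,\gamma)=\{x:\ \mathrm{Re}\,x\in V_\rho,\ |\mathrm{Im}\,x|<\gamma|\mathrm{Re}\,x|\}.$$
Fix $\rho_0>0$. Let $a_p,b_p,A_p,B_p,B_q$ be the best constants such that, for $u\in V_{\rho_0}$,
$$|u+p_0(u)|\le|u|-a_p|u|^N,\qquad |p_0(u)|\le b_p|u|^N,$$
$$|I+P(u)|\le1-A_p|u|^{N-1},\quad |I-P(u)|\le1+B_p|u|^{N-1},\quad |I-Q(u)|\le1-B_q|u|^{M-1}.$$
As in [BMS], we always assume:

* **H1.** $a_p>0$.
* **H2.** $q(x,0)=0$ on $V_{\rho_0}$, and hence identically.
* **H3.** $\operatorname{dist}(u+p_0(u),V_{\rho_0}^c)\ge a_V|u|^N$ on $V_{\rho_0}$, for some $a_V>0$.

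Euler's identity gives $(I-P(u))u=(N+1)u-N(u+p_0(u))$. Taking norms,
$$B_p\ge Na_p.\tag{1}$$

All data may depend on a parameter $\lambda$ in an open subset $\Lambda$ of a Banach space, with hypotheses uniform in $\lambda$. Analytic data are understood to be holomorphic on a complex neighbourhood of $\Lambda$, with their $O$-bounds in the ordinary norms holding there. The conclusions are then uniform and analytic in $\lambda$, which we omit from the notation.

**Decay.** In the lattice case, $E_1$ and $E_2$ are $\ell^\infty$-sums of Banach spaces indexed by $\mathbb Z^d$. Fix $\Gamma:\mathbb Z^d\to(0,\infty)$ with $\sum\Gamma\le1$ and $\Gamma*\Gamma\le\Gamma$. For a bounded operator $A$ with blocks $A_{ij}$, put
$$|A|_\Gamma=\max\Big(|A|,\ \sup_{i,j}|A_{ij}|/\Gamma(i-j)\Big).$$
We use two facts (compare [FLM]).

**(Γ1)** $|I|_\Gamma<\infty$ and $|AB|_\Gamma\le|A|_\Gamma|B|_\Gamma$. Indeed, if $v$ is supported at one site, the components of $Bv$ are absolutely summable, so $(AB)_{ij}=\sum_kA_{ik}B_{kj}$.

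**(Γ2)** $|\cdot|_\Gamma$ is a supremum of seminorms that are continuous in the operator norm. So Γ-bounds pass to limits, series and integrals, and Cauchy's estimates hold in the Γ-norm. In particular, a holomorphic operator function that is Γ-bounded near $0$ and is $O(|z|^k)$ in operator norm is also $O(|z|^k)$ in Γ-norm.

The decay hypothesis on the map is:

**(D)** $|DF|_\Gamma$ is bounded on a complex ball about $0$.

Call real numbers $(\alpha,\beta_p,\beta_q)$ *admissible* if, for all $u\in V_{\rho_0}$ and all operators $Z$ of finite Γ-norm,
$$\begin{aligned}
|Z(I+P(u))|_\Gamma&\le(1+\alpha|u|^{N-1})|Z|_\Gamma,\\
|(I-P(u))Z|_\Gamma&\le(1+\beta_p|u|^{N-1})|Z|_\Gamma,\\
|(I-Q(u))Z|_\Gamma&\le(1+\beta_q|u|^{M-1})|Z|_\Gamma.
\end{aligned}$$
The constants of [BMS] are $A_p^\Gamma=\sup|P(u)|_\Gamma/|u|^{N-1}$ and $B_q^\Gamma=\sup|Q(u)|_\Gamma/|u|^{M-1}$. By (Γ1), the triple $(A_p^\Gamma,A_p^\Gamma,B_q^\Gamma)$ is admissible. In statements about decay, any admissible triple may be used.

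### 2.2 Results

**Theorem A (main theorem).** Assume $A_p>b_p$. Assume $B_q>-Na_p$ if $M=N$, and $B_q>0$ if $M<N$. Let $\ell>N-1+B_p/a_p$. Let $K^\le,R$ be holomorphic on some $\Omega(\rho_1,\gamma_1)$ and real at real points. Suppose that on this set, wherever defined,
$$K^\le=(x,0)+O(|x|^2),\quad R=x+p_0+O(|x|^{N+1}),\quad \mathcal E:=F\circ K^\le-K^\le\circ R=O(|x|^\ell).$$

**(a) Existence.** For small $\rho,\gamma$, the limit
$$K=\lim_{n\to\infty}F^{-n}\circ K^\le\circ R^n$$
exists uniformly on $\Omega(\rho,\gamma)$. It is holomorphic and real at real points, and
$$F\circ K=K\circ R,\qquad K^>:=K-K^\le=O(|x|^{\ell-N+1}).$$
Any other solution on $V_\rho$ with this bound agrees with $K$ near $0$, and on all of $V_\rho$ if it is analytic.

**(b) Decay.** In the lattice case, assume also (D) and, on the same complex domain,
$$|DK^\le|_\Gamma=O(1),\quad |DR-I-P|_\Gamma=O(|x|^N),\quad |D\mathcal E|_\Gamma=O(|x|^{\ell-1}).\tag{2}$$
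Suppose that $\sigma:=\ell-2N+M$ is positive and
$$\sigma a_p>\alpha+\max(\beta_p,\beta_q).\tag{3}$$
If $M<N$, suppose also $\beta_q<0$. Then $|DK^>|_\Gamma=O(|x|^\sigma)$ on $\Omega(\rho,\gamma)$ for small $\rho,\gamma$.

**(c) Stable set.** Take $\kappa$, and then $\rho$, small. Let $W^s$ be the set of points whose forward orbits stay in $\mathcal U=\{x\in V_\rho,\ |y|<\kappa|x|\}$ and tend to $0$. Then $K(V_\rho)\cap\mathcal U\subset W^s$. If $B_q>0$, these two sets coincide over $K_x(V_\rho)$. For every $c>0$, the set $K_x(V_\rho)$ contains all sufficiently small $x\in V$ with $\operatorname{dist}(x,V^c)\ge c|x|$.

**Theorem B (approximate solutions).** If $M=N$, assume $A_p>b_p$ and $B_q>-2a_p$. If $M<N$, assume $|Q(u)^{-1}|=O(|u|^{1-M})$ on $V_{\rho_0}$. Let $\ell\ge N$ be an integer.

**(a)** There are sums of real analytic, positively homogeneous terms
$$K_x=x+\sum_{j=2}^{\ell-N+1}K_x^j,\qquad K_y=\sum_{j=2}^{\ell-M+1}K_y^j,\qquad R=x+p_0+\sum_{j=N+1}^{\min(\ell,\ell_*)}R^j$$
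with $F\circ K-K\circ R=O(|x|^{\ell+1})$ on some $\Omega(\rho,\gamma)$. Here $\ell_*=N-1+\lfloor B_p/a_p\rfloor$ if $M=N$, and $\ell_*=\ell$ if $M<N$. Moreover $R(V_\rho)\subset V_\rho$, and $DK,DR$ have limits at $0$.

**(b)** In the lattice case, assume also (D). Assume $\alpha+\beta_q<a_p$ if $M=N$, and $|Q(u)^{-1}|_\Gamma=O(|u|^{1-M})$ if $M<N$. Then all the terms can be chosen with Γ-bounded derivatives on $\Omega(\rho,\gamma)$, provided $\ell_*$ is replaced by
$$\max\big(\ell_*,\ N+\lfloor(\alpha+\beta_p)/a_p\rfloor\big).$$
It suffices to assume (D) for $p$, $q$, the Taylor terms $F^j$ with $j<\ell$, and $F^\ell(x,0)$.

**Corollary C.** Assume (D) and $A_p>b_p$. Assume $B_q>-2a_p$ if $M=N$, and $B_q>0$ if $M<N$. If the operators $P(u),Q(u)$ act site by site, then $F\circ K=K\circ R$ has an analytic solution with $K=(x,0)+O(|x|^2)$ and with $|DK|_\Gamma$, $|DR|_\Gamma$ bounded.

### 2.3 Comparison with the printed statements

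Take $M=N$ and the triple $(A_p^\Gamma,A_p^\Gamma,B_q^\Gamma)$. Then (3) reads
$$\ell>N+\frac{\max(A_p^\Gamma,B_q^\Gamma)+A_p^\Gamma}{a_p}.$$
This is the threshold of [BMS, Theorem 2.10], where $B_q^\Gamma$ is misprinted as $B_p^\Gamma$. So Theorem A(b) gives that theorem, with three corrections.

1. The exponent in the conclusion is $\ell-N$, rather than the printed $\ell-N+1$.
2. Decay is required of $F$, rather than only of its Taylor terms of degree below $\ell$.
3. The error must be small in the decay norm, as in (2). This is automatic for the approximate solutions of Theorem B (Lemma 5).

The proof in [BMS] works with this corrected statement. Its fixed point space gives the exponent $\ell-N$, and its Lemma 5.6 uses items 2 and 3. Section 6 shows that the theorem is false if any one correction is omitted.

Theorem A(a),(c) gives Theorem 2.7. We intersect with $\mathcal U$, as [BFM1] does, because $K_x$ need not preserve $V_\rho$.

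Theorem B gives Theorems 2.8 and 2.11. As in [BFM2], invertibility of $Q$ is understood uniformly. The factor $|u|^{1-M}$, missing in Theorem 2.11, is forced by homogeneity. For the triple above, our condition $\alpha+\beta_q<a_p$ is the printed condition $A_p^\Gamma+B_q^\Gamma<a_p$. That special case never holds, since Euler's identity gives $A_p^\Gamma\ge Nb_p\ge Na_p$. This is why we allow other admissible triples.

## 3. Three lemmas

Call $u\in V$ an *anchor* of a complex point $x$ if $|u|<\gamma^2$ and $|x-u|<\gamma|u|$. The *tube* $T_\gamma$ is the open set of points that have an anchor. Put
$$T'_\gamma=\{x\in T_\gamma:\mathrm{Re}\,x\in V\},\qquad r(x)=\inf\{|u|:u\text{ is an anchor of }x\},\qquad \tau=r^{N-1}.$$
The numbers $|x|$, $|u|$ and $r(x)$ agree up to factors $1+O(\gamma)$. For small $\gamma$,
$$\Omega(\gamma^2,\gamma)\subset T'_\gamma\subset\Omega(\rho_1,\gamma_1).$$

**Lemma 1 (invariant domains).** Assume $A_p>b_p$, fix $C$, and let $\gamma$ be small. If $x\in T_\gamma$ and $|x'-x-p_0(x)|\le C\gamma^2|x|^N$, then
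$$x'\in T_\gamma,\qquad r(x')\le r(x)e^{-a_p\tau(x)}.$$
If moreover $x\in T'_\gamma$, then $x'\in T'_\gamma$.

*Proof.* Let $u$ be an anchor of $x$, and put $t=|u|^{N-1}$ and $u'=u+p_0(u)$. By H3, $u'\in V$. Also $|u|(1-b_pt)\le|u'|\le|u|e^{-a_pt}$. Taylor's formula gives
$$x'-u'=(I+P(u))(x-u)+O(\gamma^2|u|^N).$$
Therefore
$$|x'-u'|\le\gamma|u|\big(1-A_pt+O(\gamma)t\big)<\gamma|u|(1-b_pt)\le\gamma|u'|.$$
So $u'$ is an anchor of $x'$. Letting $|u|\to r(x)$ gives the bound on $r(x')$.

If $\xi=\mathrm{Re}\,x\in V$, then $\mathrm{Re}\,x'=\xi+p_0(\xi)+O(\gamma|\xi|^N)$, which lies in $V$ by H3. ∎

The substitution $y\mapsto\delta y$ leaves $p_0,P,Q$ unchanged and multiplies $D_yp(x,0)$ by $\delta$. It preserves the hypotheses and conclusions of Theorem A.

**Lemma 2 (derivatives of $F^{\pm1}$).** Given $\varepsilon>0$, rescale $y$ with $\delta$ small, and then take $\gamma$ small. If $u\in V_{\gamma^2}$ and $|z-(u,0)|\le2\gamma|u|$, then
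$$DF^{\pm1}(z)=\begin{pmatrix}I\pm P(u)&0\\0&I\pm Q(u)\end{pmatrix}+\Delta,$$
where the $x$-row of $\Delta$ has norm at most $\varepsilon|u|^{N-1}$ and its $y$-row has norm at most $\varepsilon|u|^{M-1}$. Under (D), the same holds in the Γ-norm, and $G=F^{-1}$ satisfies, near $0$,
$$|DG(z)-DG(z')|_\Gamma\le C\max(|z|,|z'|)^{M-2}|z-z'|.\tag{4}$$

*Proof.* The local inverse satisfies $G=\mathrm{id}-(F-\mathrm{id})\circ G$. So it has the same form as $F$, with $-p,-q$ in place of $p,q$. By H2, the two rows of $DF^{\pm1}(z)-I$ are
$$\pm\big(P(u),D_yp(u,0)\big)+O(\gamma|u|^{N-1}),\qquad \pm\big(0,Q(u)\big)+O(\gamma|u|^{M-1}).$$
Choose $\delta$ so that $|D_yp(u,0)|\le\frac\varepsilon2|u|^{N-1}$, and then choose $\gamma$.

Under (D), (Γ2) gives $|DF-I|_\Gamma=O(|z|)$. By the Neumann series, $DG=(DF\circ G)^{-1}$ is Γ-bounded near $0$. By (Γ2), the estimates above hold in the Γ-norm too. Finally, (4) is Cauchy's estimate applied to $|DG-I|_\Gamma=O(|z|^{M-1})$. ∎

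The next lemma is the core of the proof.

**Lemma 3 (one-step lemma).** Let $\mathcal D$ be $T_\gamma$ or $T'_\gamma$, with $\gamma<1$. Let $R:\mathcal D\to\mathcal D$ be holomorphic, with $r\circ R\le re^{-a\tau}$ for some $a>0$. Fix $s>0$, $B<sa$, $C>0$ and $L\ge C/(1-e^{B-sa})$.

Let $\Phi(x,v)$ be holomorphic on a neighbourhood of $\{x\in\mathcal D,\ |v|\le Lr(x)^s\}$, with values in the Banach space of $v$. Suppose that on this set
$$|\Phi(x,0)|\le Cr^s\tau,\qquad |D_v\Phi|\le e^{B\tau}.$$
Let $\mathcal B$ be the set of all functions $h$ on $\mathcal D$ with $|h|\le Lr^s$, and put $\mathcal Th(x)=\Phi(x,h(Rx))$.

**(a)** The iterates $\mathcal T^nh$ converge, uniformly in $x\in\mathcal D$ and $h\in\mathcal B$, to a single holomorphic fixed point $h_*\in\mathcal B$.

**(b)** Suppose also that, for some $\sigma>0$, $B'<\sigma a$ and $C'$, on the same set,
$$|D_x\Phi|_\Gamma\le C'r^\sigma\tau,\qquad |D_v\Phi\;Z\;DR|_\Gamma\le e^{B'\tau}|Z|_\Gamma\quad\text{for all }Z.$$
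Then $|Dh_*|_\Gamma=O(r^\sigma)$.

*Proof.* (a) Put $\eta=sa-B>0$. Since $\tau\le1$, concavity gives $1-e^{-\eta\tau}\ge(1-e^{-\eta})\tau$. So for $h\in\mathcal B$,
$$|\mathcal Th|\le r^s\big(C\tau+Le^{-\eta\tau}\big)\le Lr^s.\tag{5}$$
Thus $\mathcal T\mathcal B\subset\mathcal B$.

Choose $s'\in(0,s)$ with $s'a\ge B$. For $h,g\in\mathcal B$,
$$\frac{|\mathcal Th-\mathcal Tg|(x)}{r(x)^{s'}}\le\frac{|h-g|(Rx)}{r(Rx)^{s'}}.$$
Iterating, and using $r\le1$, we get
$$|\mathcal T^nh-\mathcal T^ng|(x)\le2L\,r(R^nx)^{s-s'}.\tag{6}$$
The right side tends to $0$ uniformly: $r$ decreases along orbits, and while $r\ge c$, each step multiplies it by at most $e^{-ac^{N-1}}$. Hence the nested sets $\mathcal T^n\mathcal B$ have diameters tending to $0$ in the supremum norm. Their limit $h_*$ is a fixed point. It is holomorphic, being the uniform limit of $\mathcal T^n0$.

(b) For holomorphic $h\in\mathcal B$, the chain rule gives
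$$D(\mathcal Th)=D_x\Phi+D_v\Phi\,(Dh\circ R)\,DR.$$
Put $L'=C'/(1-e^{B'-\sigma a})$. If $|Dh|_\Gamma\le L'r^\sigma$, then, exactly as in (5),
$$|D(\mathcal Th)|_\Gamma\le r^\sigma\big(C'\tau+L'e^{(B'-\sigma a)\tau}\big)\le L'r^\sigma.$$
So every $\mathcal T^n0$ satisfies this bound. By Cauchy's estimate, their derivatives converge pointwise in operator norm to $Dh_*$. The bound passes to the limit by (Γ2). ∎

**Parameters.** Suppose the data are holomorphic and bounded for $|\lambda-\lambda_0|<d_0$, where $\lambda_0\in\Lambda$. For $|\lambda-\lambda_0|<\gamma^2d_0$, the polynomials $p,q$ differ from their values at $\lambda_0$ by $O(\gamma^2)$ on the unit ball, and H2 persists by analyticity. Thus Lemma 1 and the operator norm estimates of Lemma 2 hold for these complex $\lambda$, with $p_0,P,Q$ taken at $\lambda_0$. The limits below are therefore uniform in such $\lambda$, and so jointly holomorphic. As in [BMS], the Γ-estimates concern real $\lambda$.

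## 4. Proof of Theorem A

**(a)** Put $s=\ell-N+1$. Then $sa_p>B_p$, so $s>2$ by (1). Fix $\varepsilon>0$ small in terms of the strict inequalities in the hypotheses, and rescale $y$ as in Lemma 2. By Lemma 1, $R$ maps $\mathcal D=T'_\gamma$ into itself, with $r\circ R\le re^{-a_p\tau}$.

Put $Y=K^\le\circ R$, so that $K^\le=G(Y+\mathcal E)$. Define
$$\Phi(x,v)=G\big(Y(x)+v\big)-G\big(Y(x)+\mathcal E(x)\big).\tag{7}$$
Then $K^\le+\mathcal Th=G\circ(K^\le+h)\circ R$. So fixed points of $\mathcal T$ give solutions of the invariance equation.

We check the hypotheses of Lemma 3 with $a=a_p$ and $B=B_p+2\varepsilon$. First,
$$|\Phi(x,0)|\le2|\mathcal E(x)|\le Cr^s\tau,$$
with $C$ independent of $\gamma$. Fix $L$ accordingly, and then take $\gamma$ small. If $u$ is an anchor of $x$ and $|v|\le Lr^s$, then
$$|Y(x)+v-(u,0)|\le\gamma|u|+O(|u|^2)\le2\gamma|u|,$$
so Lemma 2 applies at $Y(x)+v$.

The $x$-row of $D_v\Phi=DG(Y+v)$ has norm at most $1+(B_p+\varepsilon)|u|^{N-1}$. The $y$-row has norm at most $1-(B_q-\varepsilon)|u|^{M-1}$. The second bound is no larger than the first: for $M=N$ we have $-B_q<Na_p\le B_p$, and for $M<N$ we have $B_q>\varepsilon$. Hence $|D_v\Phi|\le e^{B\tau}$.

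Lemma 3(a) gives $K^>=h_*$. The limit formula and reality follow from $K^\le+\mathcal T^n0=G^n\circ K^\le\circ R^n$.

Given another solution, enlarge $L$ and shrink $\gamma$ so that its correction is also bounded by $Lr^s$. Estimate (6) uses only values along one orbit, so the two solutions agree at real points near $0$. Analytic solutions then agree on $V_\rho$, by continuation along rays.

**(b)** Differentiating (7),
$$D_x\Phi=\big[DG(Y+v)-DG(Y+\mathcal E)\big]DY-DG(Y+\mathcal E)\,D\mathcal E.$$
By (2), $|DY|_\Gamma=O(1)$. So (2) and (4) give
$$|D_x\Phi|_\Gamma=O(r^{M-2+s}+r^{\ell-1})=O(r^\sigma\tau).$$

Put $\beta=\max(\beta_p,\beta_q)$. Lemma 2 and admissibility give, row by row,
$$|D_v\Phi\,Z|_\Gamma\le\big(1+(\beta+\varepsilon)|u|^{N-1}\big)|Z|_\Gamma.$$
When $M<N$, this uses $\beta_q+\varepsilon<0$ and the smallness of $u$. By (2) and (Γ2), $|DR(x)-I-P(u)|_\Gamma=O(\gamma|u|^{N-1})$. Hence
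$$|Z\,DR|_\Gamma\le\big(1+(\alpha+\varepsilon)|u|^{N-1}\big)|Z|_\Gamma.$$
By (3), Lemma 3(b) applies with $B'=\alpha+\beta+3\varepsilon$. This proves the decay estimate.

**(c)** We have $F^n\circ K=K\circ R^n\to0$. On the forward invariant set $K(V_\rho)$, we have $|y|=O(|x|^2)$. So there $|y|<\kappa|x|$ and $F_x=x+p_0(x)+O(|x|^{N+1})$. By H1 and H3, the condition $x\in V_\rho$ persists along these orbits. This proves the inclusion.

Let $B_q>0$. Take $\varepsilon<\min(A_p,B_q)$ and $\kappa\le\min(\gamma/2,1/3)$. Suppose $z,z'\in\mathcal U$ and $w=z'-z$ satisfies $|w_x|\le|w_y|$. With $u=z_x$, we have $|w|\le\kappa(2|u|+|w|)$, so $|w|\le3\kappa|u|$. Thus Lemma 2 applies on the segment $[z,z']$. Since $|(I+Q)w_y|\ge2|w_y|-|(I-Q)w_y|$, the vector $w^+=F(z')-F(z)$ satisfies
$$|w_x^+|\le|w|\le|w_y^+|.$$
By induction, two distinct points of $W^s$ over the same $x$ would never approach each other. But both orbits tend to $0$. So $W^s$ has at most one point over each $x$, which proves the asserted equality.

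Finally, let $\operatorname{dist}(x,V^c)\ge c|x|$, where we may assume $c<\gamma$. For small $x$, the complex ball $|\xi-x|<c|x|$ lies in $T'_\gamma$, and $K_x(\xi)-\xi=O(|x|^2)$ on it. By Cauchy's estimate, $\xi\mapsto x+\xi-K_x(\xi)$ is a contraction of the real ball $|\xi-x|\le c|x|/2$. Its fixed point lies in $V_\rho$ and satisfies $K_x(\xi)=x$. ∎

## 5. Proof of Theorem B

We prove both parts together. For part (a), ignore every statement about Γ-norms.

Let $\mathcal H^j$ consist of the functions that are holomorphic on some tube, are real at real points, and satisfy
$$h(\mu x)=\mu^jh(x)\quad(0<\mu\le1),\qquad |h|=O(|x|^j),\qquad |Dh|_\Gamma=O(|x|^{j-1}).$$
If $x\in T_\gamma$ has anchor $u$, the ball of radius $\gamma|u|$ about $x$ lies in $T_{2\gamma}$. So Cauchy's estimates give $D^kh=O(|x|^{j-k})$ on a smaller tube. We shrink tubes finitely many times without comment.

Let $S$ be $P$, $Q$ or $D_yp(\cdot,0)$, and let $n$ be its degree. By symmetry of second derivatives, $D_x(S(x)v)$ is a directional derivative of $D_xp$ or $D_xq$. So (Γ2) gives
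$$|S(x)|_\Gamma=O(|x|^n),\qquad |D_x(S(x)v)|_\Gamma=O(|x|^{n-1}|v|).\tag{8}$$
Hence $S\mathcal H^j\subset\mathcal H^{j+n}$.

If $M<N$, the Neumann series extends the assumed bounds on $Q^{-1}$ to a tube. Differentiating $Qk=w$ and using (8) then gives
$$Q^{-1}\mathcal H^{j+M-1}\subset\mathcal H^j.\tag{9}$$

**Lemma 4 (cohomological equation).** Let $M=N$ and $A_p>b_p$. Let $(S,b,\beta)$ be $(P,B_p,\beta_p)$ or $(Q,-B_q,\beta_q)$. Suppose $j\ge2$ and $ja_p>b$. In the decay case, suppose also $(j-1)a_p>\alpha+\beta$. Then for every $w\in\mathcal H^{j+N-1}$, the equation
$$Dk\,p_0-Sk=w$$
has a solution $k\in\mathcal H^j$.

*Proof.* Let $\varphi_t$ be the flow of $p_0$. Let $\Psi_t(x)$ solve $\dot\Psi_t=-\Psi_tS(\varphi_tx)$ with $\Psi_0=I$. For $0\le t\le1$, both are holomorphic on a fixed ball about $0$. There $\varphi_t=x+tp_0+O(|x|^{N+1})$, and
$$D\varphi_t=I+tP+O(|x|^N),\quad \Psi_t=I-tS+O(|x|^N),\quad D_x(\Psi_tv)=O(|x|^{N-2}|v|).\tag{10}$$

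Under (D), (10) also holds in the Γ-norm. Indeed, by (8) the vector field $(p_0(x),S(x)v)$ has Γ-bounded derivative near $0$. So does its flow $\Theta_t$ for $|t|\le1$, by the Picard series of the variational equation. Now use (Γ2) and the identities
$$\Theta_t(x,0)=(\varphi_tx,0),\qquad \Theta_{-t}(\varphi_tx,v)=(x,\Psi_t(x)v).$$

By Lemma 1, $\varphi_1(T_\gamma)\subset T_\gamma$. Hence $\varphi_t(T_\gamma)\subset T_{2\gamma}$ for all $t\ge0$, and we can define on $T_\gamma$
$$k_\theta(x)=-\int_0^\theta\Psi_t(x)\,w(\varphi_tx)\,dt.$$
The flow property and the scaling $\varphi_t(\mu x)=\mu\varphi_{\mu^{N-1}t}(x)$ give
$$k_{t+\theta}=k_t+\Psi_t\,(k_\theta\circ\varphi_t),\qquad k_\theta(\mu x)=\mu^jk_{\mu^{N-1}\theta}(x).\tag{11}$$

Apply Lemma 3 with $R=\varphi_1$, $s=j$, $\sigma=j-1$ and $\Phi(x,v)=k_1(x)+\Psi_1(x)v$. By (10), $k_\theta=O(r^j\tau)$ for $0\le\theta\le1$, and $|D_x\Phi|_\Gamma=O(r^{j-1}\tau)$. The remaining hypotheses follow from (10) and admissibility, with $B=b+\varepsilon$ and $B'=\alpha+\beta+\varepsilon$, once $\varepsilon$ and then $\gamma$ are small.

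For $0\le\theta\le1$ we have $k_\theta\in\mathcal B$ and $k_{n+\theta}=\mathcal T^nk_\theta$. So $k_\theta$ converges as $\theta\to\infty$ to a function $k$ with the required bounds. The second identity in (11) shows that $k$ is homogeneous. The first gives $k=k_t+\Psi_t\,(k\circ\varphi_t)$, whose derivative at $t=0$ is the desired equation. ∎

**Lemma 5 (expansion of the error).** Let $K=\sum_{j\ge1}K^j$ and $R=x+\sum_{j\ge N}R^j$ be finite sums with $K^j,R^j\in\mathcal H^j$. On a small tube, $\mathcal E=F\circ K-K\circ R$ is a sum of terms $\mathcal E^j\in\mathcal H^j$, with
$$|\mathcal E^j|+|x|\,|D\mathcal E^j|_\Gamma\le C(|x|/c)^j$$
for constants $C,c>0$. In particular, $\mathcal E=O(|x|^\ell)$ implies $|D\mathcal E|_\Gamma=O(|x|^{\ell-1})$.

*Proof.* Let the terms be defined on $T_{2\gamma}$. For $x\in T_\gamma$ and complex $\mu$ with $|\mu||x|\le c$, put
$$K_\mu=\sum\mu^jK^j,\qquad R_\mu=x+\sum\mu^{j-1}R^j,\qquad \mathcal E_\mu=F\circ K_\mu-K_\mu\circ R_\mu.$$
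We have $K_\mu=O(c)$ and $R_\mu-x=O(c|x|)$. So $\mathcal E_\mu$ is defined and holomorphic if $c$ is small. Since $|DK_\mu|_\Gamma=O(1/|x|)$ and $|DR_\mu|_\Gamma=O(1)$, the chain rule gives
$$|\mathcal E_\mu|+|x|\,|D\mathcal E_\mu|_\Gamma\le C.$$
Expand in powers of $\mu$ and use Cauchy's estimates. The coefficients are homogeneous, because $\mathcal E_\mu(x)=\mathcal E(\mu x)$ for small $\mu>0$. For $|x|\le c/2$, set $\mu=1$. ∎

*Proof of Theorem B.* The terms of $F$ not listed at the end of part (b) contribute $O(|x|^{\ell+1})$ to $F\circ K$, since $K_y=O(|x|^2)$. So we may delete them.

Start with $K=(x,0)$ and $R=x+p_0$. By H2, the following holds for $j=2$:
$$\mathcal E_x=O(|x|^{j+N-1}),\qquad \mathcal E_y=O(|x|^{j+M-1}).\tag{12}$$
Suppose it holds for some $j\ge2$. Let $e_x\in\mathcal H^{j+N-1}$ and $e_y\in\mathcal H^{j+M-1}$ be the terms of these degrees given by Lemma 5. Add $(k_x,k_y)\in\mathcal H^j$ to $K$, and add $\hat R\in\mathcal H^{j+N-1}$ to $R$. By Taylor's formula and H2, the new errors are
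$$\begin{aligned}
&e_x+D_yp(x,0)k_y+Pk_x-Dk_x\,p_0-\hat R+O(|x|^{j+N}),\\
&e_y+Qk_y-Dk_y\,p_0+O(|x|^{j+M}).
\end{aligned}$$

First choose $k_y$. If $M=N$, solve $Dk_y\,p_0-Qk_y=e_y$ by Lemma 4, whose hypotheses hold for every $j\ge2$. If $M<N$, take $k_y=-Q^{-1}e_y$, using (9). In that case $Dk_y\,p_0$ is already $O(|x|^{j+M})$.

Next put $w=e_x+D_yp(x,0)k_y\in\mathcal H^{j+N-1}$. If $M=N$ and Lemma 4 applies to $P$ for this $j$, solve $Dk_x\,p_0-Pk_x=w$ and take $\hat R=0$. Otherwise take $k_x=0$ and $\hat R=w$. In either case (12) now holds for $j+1$.

Stop after the step $j=\ell-M+1$. If $M=N$, a nonzero $\hat R$ occurs only when $ja_p\le B_p$ or, in the decay case, $(j-1)a_p\le\alpha+\beta_p$. This gives the stated degrees. If $M<N$, then $K_x=x$. Discarding the terms of $R$ of degree above $\ell$ changes the error by $O(|x|^{\ell+1})$.

Finally, H1 and H3 give $R(V_\rho)\subset V_\rho$, and Cauchy's estimates give $DK\to(I,0)$ and $DR\to I$ at $0$. ∎

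*Proof of Corollary C.* An operator acting site by site increases the norm of each block of $Z$ by at most its own operator norm as a factor. So $(-A_p,B_p,-B_q)$ is admissible.

If $M=N$, then $\alpha+\beta_q=-A_p-B_q<a_p$, because $A_p>b_p\ge a_p$. If $M<N$, then $\beta_q<0$, and the Neumann series in $I-Q$ gives $|Q(u)^{-1}|_\Gamma\le|u|^{1-M}/(B_q\Gamma(0))$. Apply Theorem B with $\ell$ large, then Lemma 5, then Theorem A. ∎

## 6. The three corrections are necessary

Take $E_1=E_2=\ell^\infty(\mathbb Z)$ with componentwise products, and put
$$F_0(x,y)=(x-x^2,\ y+xy),\qquad R(x)=x-x^2.$$
Let $V=\{\psi>0\}$, where $\psi(x)=\inf_ix_i-\frac34\sup_ix_i$, and let $\rho_0=\frac14$. Then $M=N=2$ and
$$a_p=b_p=1,\qquad A_p=\tfrac32,\qquad B_p=2,\qquad B_q=\tfrac34.$$
H3 holds because $\psi$ is Lipschitz and, on $V_{\rho_0}$, $\psi(x-x^2)\ge\frac3{16}|x|^2$ and $|x-x^2|=|x|-|x|^2$. So Corollary C applies to every perturbation of $F_0$ of order at least three that satisfies (D).

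Fix an integer $\ell>2+4/\Gamma(0)$, and let $e_0$ be the unit vector at site $0$. Each example below satisfies the printed hypotheses of [BMS, Theorem 2.10].

**1. The exponent.** Take $F=F_0$ and $K^\le=(x,x_0^{\ell-1}e_0)$. Then $\mathcal E=O(|x|^\ell)$, and (D) and (2) hold. The exact solution is $K=(x,0)$. So on $V$ we have $|DK^>|=(\ell-1)x_0^{\ell-2}$, and the exponent $\ell-N$ is sharp.

**2. Decay of the whole map.** Take $K^\le=(x,0)$ and $F=F_0+(0,g)$, where
$$g_0=x_0^\ell\big[(1-x_0)^\ell-1-x_0\big],\qquad g_i=y_0x_0^\ell\big[(1-x_0)^{2\ell}-1-x_i\big]\quad(i\ne0).$$
The Taylor terms of degree at most $\ell$ are those of $F_0$, and $\mathcal E=(0,g_0e_0)$ satisfies (2). Substitution shows that the exact solution is
$$K_x=x,\qquad (K_y)_0=x_0^\ell,\qquad (K_y)_i=x_0^{2\ell}\quad(i\ne0).$$
Hence $|DK^>|_\Gamma=\infty$.

**3. Decay of the error.** Take $F=F_0$ and $K^\le=(x,\phi(x_0))$, where
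$$\phi_i(t)=\frac{\Gamma(i)\,t^\ell}{(t+\epsilon_i)^{\ell-2}},\qquad \epsilon_i=\Gamma(i)^{1/(\ell-2)}.$$
For $\mathrm{Re}\,t>0$ we have $|\phi_i(t)|\le|t|^\ell$ and $|\phi_i'(t)|\le2\ell\,\Gamma(i)|t|$. So $\mathcal E=O(|x|^\ell)$ and $|DK^\le-(I,0)|_\Gamma=O(|x|)$, as [BMS] requires, and (D) holds. Again $K=(x,0)$. But $\phi_i'(t)/\Gamma(i)\to2t$ as $|i|\to\infty$. Hence $|DK^>|_\Gamma\ge2x_0$ on $V$, which is not $O(|x|^{\ell-N})$.
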